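\documentclass[reqno,11pt]{amsart}
\usepackage[a4paper,left=23mm,right=23mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,esint,bbm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rn}{\R^n}
\renewcommand{\O}{\Omega}
\renewcommand{\d}{\delta}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbbm{1}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Mcal}{\mathcal{M}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\weakto}{\rightharpoonup}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\curl}{curl}
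\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\sgn}{sgn}
\DeclarePairedDelimiter{\norm}{\lVert}{\rVert}

\title[Nonlocal gradients without boundary conditions]{Nonlocal gradients without boundary conditions: Poincar\'e inequalities for every horizon and $\Gamma$-convergence of the correspondence model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nonlocal gradients in which only the points of a body $\O$ interact, so that no collar and no complementary values are involved. These operators underlie the correspondence model of peridynamics. For fractional kernels of order $s\in(0,1)$ with any horizon $\d\in(0,\infty]$, any bounded Lipschitz domain and any $p\in(1,\infty)$, we prove that the $L^p$-norm of this gradient controls the $H^{s,p}(\O)$-norm modulo constants, uniformly in $\d$. In particular, there are no zero-energy modes. We deduce that quasiconvex correspondence energies with free surfaces have minimizers, and that these converge to minimizers of the classical model as $\d\to0$ and of a regional fractional model as $\d\to\infty$. The main tool is a Liouville theorem on Lipschitz epigraphs.
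\end{abstract}

\maketitle

\section{Introduction}

A nonlocal model of a solid has to say what happens at the surface of the body. Much of the mathematical theory settles this by prescribing the deformation outside the body. At a free surface, however, there is no outside material to interact with. This paper provides the basic coercivity theory for nonlocal gradients in that situation.

Given a radial kernel $\rho$ and an open set $\O\subset\Rn$, the \emph{regional nonlocal gradient} of $u:\O\to\R^m$ is
\begin{equation}\label{eq:intro}
D_{\rho,\O}u(x)=\int_\O\frac{u(x)-u(y)}{|x-y|}\otimes\frac{x-y}{|x-y|}\,\rho(x-y)\,dy,\qquad x\in\O.
\end{equation}
The case $\O=\Rn$ is well understood. The kernel $|\cdot|^{-(n+s-1)}$ gives the Riesz fractional gradient of Shieh \& Spector \cite{SS15}. Its truncation at a horizon $\d$ was introduced by Bellido, Cueto \& Mora-Corral \cite{BCM23}, and general kernels are treated in \cite{BMS24}. For functions that vanish outside a bounded set, Cueto, Kreisbeck \& Sch\"onberger \cite{CKS25} proved Poincar\'e inequalities uniformly in $\d$, and with them the convergence of minimizers of quasiconvex energies as $\d\to0$ and $\d\to\infty$. These inequalities rest on the Fourier transform.

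The operator \eqref{eq:intro} on a bounded set is the one that appears in mechanics. In the correspondence model of Silling, Epton, Weckner, Xu \& Askari \cite{SEW07}, a classical stored-energy density is evaluated at the nonlocal deformation gradient
\begin{equation}\label{eq:introF}
D_{\rho,\O}u(x)\,A(x)^{-1},\qquad\text{where $A=D_{\rho,\O}\,\mathrm{id}$ is the shape tensor.}
\end{equation}
A well-known concern with this model is the possibility of zero-energy modes, that is, non-constant displacements which \eqref{eq:introF} does not detect, see \cite{Sil17}. Du \& Tian \cite{DT18} showed that sufficiently singular kernels exclude them in the periodic setting. Mengesha \& Spector \cite{MS15} proved that \eqref{eq:intro} localizes to $\nabla u$ and computed the $\Gamma$-limit of convex energies. As pointed out in \cite{CKS25}, their result comes without compactness, and so it gives neither existence nor convergence of minimizers. What is missing is an analogue for \eqref{eq:intro} of the theorems of Bourgain, Brezis \& Mironescu \cite{BBM01} and Ponce \cite{Pon04} on double integrals.

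We prove such an analogue for the truncated fractional kernels
\[
\rho_\d(z)=\max\{1,\d^{s-1}\}\,\frac{\omega(|z|/\d)}{|z|^{n+s-1}},\qquad \d\in(0,\infty],
\]
where $n\ge2$ and $\omega$ is a smooth or sharp cut-off function. Writing $D_{\d,\O}=D_{\rho_\d,\O}$, our results are as follows.\medskip

\textbf{(i) Coercivity for every horizon.} Let $\O$ be a bounded Lipschitz domain, $s\in(0,1)$ and $p\in(1,\infty)$. Our main result, Theorem~\ref{th:main}, states that $u\in L^p(\O)$ has $D_{\d,\O}u\in L^p(\O;\Rn)$ if and only if $u$ lies in the Bessel potential space $H^{s,p}(\O)$, and that
\begin{equation}\label{eq:intromain}
\norm{u-u_\O}_{H^{s,p}(\O)}\le C\norm{D_{\d,\O}u}_{L^p(\O)}\qquad\text{for all $u\in H^{s,p}(\O)$ and all $\d\in(0,\infty]$.}
\end{equation}
Here $u_\O$ is the mean value and $C$ does not depend on $\d$. No condition is imposed on $u$ near $\partial\O$, the domain need not be smooth or convex, the horizon need not be small, and $sp=1$ is allowed. For $p=2$ and small $\d$, we also obtain a uniform Poincar\'e inequality and compactness for all the kernels of \cite{CKS25}, see Proposition~\ref{prop:general}.\medskip

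\textbf{(ii) Existence and convergence of minimizers.} Theorem~\ref{th:gamma} shows that correspondence energies with a quasiconvex density of $p$-growth have minimizers, are equi-coercive, and depend continuously on $\d\in[0,\infty]$ in the sense of $\Gamma$-convergence. The value $\d=0$ stands for the classical energy $\int_\O f(x,\nabla u)\,dx$. The boundary may be entirely free. If $sp>1$, one may also prescribe the displacement on one part of $\partial\O$ and the traction on the rest, as in the local theory.\medskip

The proof of \eqref{eq:intromain} starts from the identity $D_{\rho,\O}u=\nabla(Q*\one_\O u)-u\nabla q$, where $Q$ is a radial potential and $q=Q*\one_\O$. The coefficient $\nabla q$ grows like $\dist(\cdot,\partial\O)^{-s}$, so the second term is as strong as the first and cannot be treated as a perturbation. A blow-up argument reduces the estimate to a Liouville theorem on Lipschitz epigraphs (Theorem~\ref{th:liouville}). To prove it, we use that $D_{\rho,\O}u=0$ is overdetermined: taking the curl shows that $u$ is a function of $q$. If $q$ is not constant on the boundary, a non-constant $u$ inherits a boundary singularity from $q$ that the equation does not allow. If $q$ is constant on the boundary, the epigraph is a half-space and the problem is one-dimensional. Uniformity as $\d\to0$ needs a second argument at the scale of the horizon, based on the antisymmetry of the kernel.

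Let us compare this with the closest work. Kreisbeck \& Sch\"onberger \cite{KS24} drop the complementary values in another way, by keeping the full gradient on $\O$ and leaving $u$ free in a collar. The null space is then infinite-dimensional and the Poincar\'e inequality holds modulo this space; see \cite{BG26} for the limit $\d\to0$ in that setting. Very recently, Bellido, Garc\'ia-S\'aez \& Sch\"onberger \cite{BGS26} gave intrinsic characterizations of $H^{s,p}(\O)$ in terms of regional and extended fractional gradients, using Hardy inequalities and trace theory, together with Poincar\'e--Wirtinger inequalities on smooth domains. Our identification of the function space for $\d=\infty$ overlaps with their work, and we claim no priority for that overlap. Our proofs do not use it. To our knowledge, \eqref{eq:intromain} on Lipschitz domains, its uniformity in $\d$, and the results in (ii) are new.

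Several techniques are borrowed. Deriving nonlocal boundary estimates from a Liouville theorem follows Ros-Oton \& Serra \cite{RS16}, and we use the weak Harnack argument of \cite{RS19}. The flatness of the epigraph is akin to the results on nonlocal minimal graphs in \cite{FV19}. Analyticity is obtained by a parameter trick in the spirit of \cite{Ang90}.

Section~\ref{sec:prelim} contains the setting and some basic tools. The Liouville theorem is proven in Section~\ref{sec:liouville}, the estimate \eqref{eq:intromain} in Section~\ref{sec:coercivity}, and the $\Gamma$-convergence in Section~\ref{sec:gamma}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}
Throughout, $n\ge2$, $s\in(0,1)$, $p\in(1,\infty)$, and $\O\subset\Rn$ is a bounded, connected, open set with Lipschitz boundary. We write $x=(x',x_n)$ and $B_r=B_r(0)$. If $u$ is defined on an open set $O$, then $\one_Ou$ is its extension by zero, and $d=\dist(\cdot,O^c)$ when $O$ is clear from the context. The space $H^{s,p}(O)$ consists of the restrictions of functions in $H^{s,p}(\Rn)$, with the quotient norm. We set $L^1_t=L^1(\Rn,(1+|x|)^{-n-t}dx)$. Target spaces are omitted in norms, and $\norm{\cdot}_p$ is the $L^p$-norm over the domain of the function. The symbol $\simeq$ denotes two-sided bounds up to constants.

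An \emph{$L$-epigraph} is a set $E=\{x_n>\phi(x')\}$ with $\Lip(\phi)\le L$. Its height function $h(x)=x_n-\phi(x')$ is $(1+L)$-Lipschitz, and $d\le h\le(1+L)d$ in $E$.

\subsection{Regional nonlocal gradients}
We fix $\omega:[0,\infty)\to[0,\infty)$ such that
\begin{enumerate}[label=(K\arabic*)]
\item $\omega>0$ on $[0,1)$, $\omega=0$ on $(1,\infty)$, and $\omega$ is $C^2$ near $0$ with $\omega'(0)=0$;
\item $r\mapsto r^{-1-s}\omega(r)$ is non-increasing;
\item $\int_{\Rn}\omega(|z|)|z|^{-(n+s-1)}\,dz=n$.
\end{enumerate}
This includes the finite-horizon fractional gradients of \cite{BCM23,CKS25} and the sharp truncation $\omega=c\one_{[0,1]}$. For $\d\in(0,\infty]$ let $c_\d=\max\{1,\d^{s-1}\}$ and
\[
K(z)=\frac{z}{|z|^{n+s+1}},\qquad K_\d(z)=c_\d\,\omega(|z|/\d)K(z)=\frac{z\rho_\d(z)}{|z|^2}.
\]
Let $Q$ and $Q_\d$ be the radial functions vanishing at infinity with $\nabla Q=-K$ and $\nabla Q_\d=-K_\d$ away from $0$. Thus $Q=|\cdot|^{-(n+s-1)}/(n+s-1)$, while $Q_1$ is positive in $B_1$, zero outside, and has integral one. For $\psi\in C_c^\infty(\Rn)$ we have
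\[
D_\d\psi(x):=\int_{\Rn}(\psi(x)-\psi(y))K_\d(x-y)\,dy=Q_\d*\nabla\psi(x),
\]
see \cite[Proposition~2.6]{BMS24}. By duality, $D_\d w$ is a curl-free distribution for $w\in L^1_s$, and for $w\in L^1_\loc$ if $\d<\infty$. The Riesz fractional gradient $D^s$ is defined in the same way with $K$ in place of $K_\d$.

\begin{definition}[Regional nonlocal gradient]
Let $O\subset\Rn$ be open and $\one_Ou\in L^1_s$, or $\one_Ou\in L^1_\loc(\Rn)$ if $\d<\infty$. We define the distribution
\begin{equation}\label{eq:def}
D_{\d,O}u:=D_\d(\one_Ou)-u\,b_{\d,O}\quad\text{in $O$},\qquad\text{where }b_{\d,O}(x):=\int_{O^c}K_\d(x-y)\,dy.
\end{equation}
The same formulas with $K$ define $D^s_Ou$ and $b_O$. We also set $D_{0,O}=\nabla$ and $b_{0,O}=0$.
\end{definition}

For locally Lipschitz $u$ this agrees with \eqref{eq:intro}. In particular, constants have zero gradient. We record four elementary rules. First, let $k_\d=(\omega(|\cdot|/\d)/\omega(0)-1)K$. By (K1) and (K2), $k_\d\in BV(\Rn)$, and by scaling, $\d\mapsto k_\d$ is continuous from $(0,\infty]$ to $L^1(\Rn)$, with $k_\infty=0$. We have
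\begin{equation}\label{eq:pert}
D_{\d,O}u=c_\d\,\omega(0)\bigl(D^s_Ou+u\,(k_\d*\one_O)-k_\d*(\one_Ou)\bigr).
\end{equation}
Second, for smooth $\chi\in W^{1,\infty}(\Rn)$,
\begin{equation}\label{eq:leibniz}
D_{\d,O}(\chi u)(x)=\chi(x)D_{\d,O}u(x)+\int_O(\chi(x)-\chi(y))u(y)K_\d(x-y)\,dy.
\end{equation}
The last term is bounded on $L^p$ uniformly in $\d$, because $\sup_\d\int\min\{1,|z|\}|K_\d(z)|\,dz<\infty$. Third, Minkowski's inequality gives
\begin{equation}\label{eq:sobolev}
\norm{D_{\d,O}v}_{L^p(O)}\le n\norm{\nabla v}_{L^p(\Rn)}\qquad\text{for $v\in W^{1,p}(\Rn)$ and $\d\le1$.}
\end{equation}
Fourth, on an $L$-epigraph $E$, integration in $y_n$ yields
\begin{equation}\label{eq:bn}
b_{\d,E}(x)\cdot e_n=\int_{\R^{n-1}}Q_\d\bigl(x-(y',\phi(y'))\bigr)\,dy'\ge0,\qquad\text{and likewise}\qquad b_E\cdot e_n\simeq h^{-s}.
\end{equation}

We use two known facts from \cite{SS15,BCCS22}. One has $H^{s,p}(\Rn)=\{U\in L^p:D^sU\in L^p\}$ with equivalent norms. Moreover, $\psi=V*D^s\psi$ for $\psi\in C_c^\infty(\Rn)$, where $V(z)=c_{n,s}\,z|z|^{s-n-1}$ and the convolution includes a scalar product.

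\begin{lemma}[Boundedness]\label{le:bounded}
For every Lipschitz epigraph $E$, the operator $D^s_E:H^{s,p}(E)\to L^p(E;\Rn)$ is bounded.
\end{lemma}

\begin{proof}
By density it suffices to consider $U\in C_c^\infty(\Rn)$. Let $G=D^sU$. In $E$, the difference $G-D^s_EU$ equals $\int_{E^c}(U(x)-U(y))K(x-y)\,dy$. We insert $U=V*G$ and use
\[
\int_{|y-x|\ge d(x)}\frac{|V(x-z)-V(y-z)|}{|x-y|^{n+s}}\,dy\le\frac{C|x-z|^{s-n}}{(h(x)+|x-z|)^s}.
\]
For $|x-z|\le h(x)$ this follows by estimating the two terms separately. Otherwise it holds because the integral over all $y\in\Rn$ is finite and homogeneous of degree $-n$ in $x-z$. Hence, the difference is bounded by a multiple of the maximal function of $G$ plus
\[
C\int_{\Rn}\frac{|G(z)|\,dz}{(h(x)+|h(z)|+|x'-z'|)^n}.
\]
In the coordinates $(x',h)$, Young's inequality in $x'$ reduces this operator to the kernel $1/(h(x)+|h(z)|)$, which is bounded on $L^p$ by Hilbert's inequality.
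\end{proof}

To pass from epigraphs to $\O$, we fix finitely many $\chi_i\in C_c^\infty(\Rn)$ with $\sum_i\chi_i=1$ on $\O$, and rotated Lipschitz epigraphs $E_i$ that coincide with $\O$ in a neighborhood of $\supp\chi_i$.

\begin{lemma}[Localization]\label{le:local}
For $u\in L^p(\O)$ and $\d\in(0,\infty]$, with constants independent of $\d$ and infinite values allowed, it holds that $\norm{u}_{H^{s,p}(\O)}\simeq\sum_i\norm{\chi_iu}_{H^{s,p}(E_i)}$ and
\[
\norm{u}_p+\norm{D_{\d,\O}u}_p\simeq\sum_i\bigl(\norm{\chi_iu}_p+\norm{D_{\d,E_i}(\chi_iu)}_p\bigr).
\]
\end{lemma}

\begin{proof}
The first claim follows by multiplying extensions with cut-off functions. For the second, let $w=\one_\O\chi_iu$. Near $\supp\chi_i$, the gradients $D_{\d,\O}w$ and $D_{\d,E_i}w$ differ by $w(b_{\d,\O}-b_{\d,E_i})$. Away from $\supp\chi_i$, both equal $-K_\d*w$. These terms are bounded in $L^p$ by $C\norm{w}_p$, since $\sup_\d\int_{|z|>r}|K_\d|\,dz<\infty$ for $r>0$. Now apply \eqref{eq:leibniz}.
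\end{proof}

\subsection{Interior regularity}
The operator
\[
\Lambda\psi(x):=\Div D^s\psi(x)=-(1+s)\,\mathrm{p.v.}\!\int_{\Rn}\frac{\psi(x)-\psi(y)}{|x-y|^{n+1+s}}\,dy
\]
is a multiple of $(-\Delta)^{(1+s)/2}$ and extends to $L^1_{1+s}$ by duality. By Weyl's lemma and the Poisson formula for the fractional Laplacian (see \cite{BB99}), a solution $w_0\in L^1_{1+s}$ of $\Lambda w_0=0$ in a ball is real analytic there, and each derivative is locally bounded by $C\norm{w_0}_{L^1_{1+s}}$.

\begin{lemma}[Interior regularity]\label{le:interior}
Let $B'\Subset B$ be balls, let $a,f:B\to\Rn$ be Lipschitz, and let $w\in L^1_{1+s}$ solve $\Lambda w=\Div(wa+f)$ in $B$. Then
\[
\norm{w}_{C^{1,s/2}(B')}\le C\bigl(\norm{w}_{L^1_{1+s}}+\Lip(f)\bigr),
\]
where $C$ depends on $n,s,B,B'$ and an upper bound for $\norm{a}_{W^{1,\infty}(B)}$. If $f=0$ and $a$ is real analytic, then $w$ is real analytic in $B$.
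\end{lemma}

\begin{proof}
We may assume that $f$ vanishes at the center of $B$. Since $\Lambda(V*F)=\Div F$ for integrable $F$ with compact support, we have for every ball $B''\subset B$ that
\begin{equation}\label{eq:rep}
w=V*\bigl(\one_{B''}(wa+f)\bigr)+w_0\qquad\text{with $\Lambda w_0=0$ in $B''$.}
\end{equation}
Locally, convolution with $V$ maps $L^{p_1}$ to $L^{p_2}$ if $1/p_1-1/p_2<s/n$, maps $L^\infty$ to $C^\alpha$ if $\alpha<s$, and maps $C^\alpha$ to $C^{\alpha+s}$ if $\alpha\in(0,1)$ and $\alpha+s\ne1$. Finitely many applications of \eqref{eq:rep} on shrinking balls give the estimate.

To prove analyticity near a point of $B$, say $0$, let $B''=B_r$ and $\chi\in C_c^\infty(B_r)$ with $\chi(0)=1$. For small $\zeta\in\Rn$, the map $\Psi_\zeta(x)=x+\chi(x)\zeta$ is a diffeomorphism of $B_r$. By \eqref{eq:rep}, $w\circ\Psi_\zeta=T_\zeta(w\circ\Psi_\zeta)+w_0\circ\Psi_\zeta$, where
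\[
T_\zeta v(x)=\int_{B_r}V\bigl(\Psi_\zeta(x)-\Psi_\zeta(y)\bigr)\cdot a(\Psi_\zeta(y))\,v(y)\,(1+\zeta\cdot\nabla\chi(y))\,dy.
\]
The kernel extends holomorphically to small $\zeta\in\mathbb{C}^n$, with the bound $C|x-y|^{s-n}$. So $T_\zeta$ is a holomorphic family of operators on the bounded Borel functions on $B_r$, and $\norm{T_0}\le Cr^s<1$ if $r$ is small. The function $w_0$ is bounded on $B_r$ by \eqref{eq:rep} and analytic near $\supp\chi$, so $w_0\circ\Psi_\zeta$ is holomorphic in $\zeta$ as well. Thus $w(\zeta)=[(I-T_\zeta)^{-1}(w_0\circ\Psi_\zeta)](0)$ is analytic.
\end{proof}

\section{A Liouville theorem on Lipschitz epigraphs}\label{sec:liouville}

If $D^s_Eu=0$, then taking the divergence and the curl in \eqref{eq:def} gives
\begin{equation}\label{eq:system}
\Lambda(\one_Eu)=\Div(u\,b_E)\quad\text{and}\quad\curl(u\,b_E)=0\qquad\text{in $E$.}
\end{equation}
This system makes sense for functions of faster growth than $D^s_E$ allows, which we need in Section~\ref{sec:bounded}. It is invariant under rigid motions, dilations and the addition of constants. When passing to limits, we use that $b_{O_j}\to b_E$ in $C^1_\loc(E)$ if $\one_{O_j}\to\one_E$ a.e.\ and each compact subset of $E$ lies in $O_j$ for large $j$.

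\subsection{The half-line}
Let $E=\{x\cdot\nu>0\}$ with $|\nu|=1$ and $u(x)=v(x\cdot\nu)$. Integrating out the tangential variables turns the first equation in \eqref{eq:system} into $\Lcal v=0$, where
\[
\Lcal v(t):=-(1+s)\,\mathrm{p.v.}\!\int_0^\infty\frac{v(t)-v(r)}{|t-r|^{2+s}}\,dr-\frac{v'(t)}{s\,t^s}.
\]
This is the derivative of $\int_0^\infty(v(t)-v(r))\sgn(t-r)|t-r|^{-1-s}\,dr$ whenever the latter converges.

\begin{lemma}[One-dimensional Liouville theorem]\label{le:1d}
There is $\gamma=\gamma(s)$ with $\max\{s,1-s\}<\gamma<1$ and the following property. If $v\in C^\infty(0,\infty)$ solves $\Lcal v=0$, and $\int_0^R|v|^{p_0}dt\le CR^{1+\gamma p_0}$ for some $p_0>1$ and all $R\ge1$, then $v$ is constant.
\end{lemma}

\begin{proof}
\textit{Step 1: The symbol.} For $-1<\operatorname{Re}z<s$, writing $1-r^z=\int_r^1zt^{z-1}dt$ and using Fubini's theorem gives
\[
\int_0^\infty(1-r^z)\frac{\sgn(1-r)}{|1-r|^{1+s}}\,dr=\frac zs\int_0^1\Bigl(t^{z-1}\bigl((1-t)^{-s}-1\bigr)+t^{s-z-1}(1-t)^{-s}\Bigr)dt.
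\]
Expand $(1-t)^{-s}=1+\sum_{j\ge1}a_jt^j$, where $0<a_j\le Cj^{s-1}$. By homogeneity, $\Lcal t^z=\frac zsP(z)\,t^{z-1-s}$ with
\[
P(z)=-1+\sum_{j\ge1}a_j\Bigl(\frac{z-s}{j+s-z}+\frac{z-s}{j+z}\Bigr)=-(1-z)\mathrm{B}(1+s-z,1-s)+(z-s)\sum_{j\ge1}\frac{a_j}{j+z},
\]
where $\mathrm B$ is the Beta function. By analytic continuation, this holds for $-1<\operatorname{Re}z<1+s$. Each fraction in the first series increases on $(-1,1+s)$ and preserves the upper half-plane. Hence, $P$ increases on $(-1,1+s)$, and $|\operatorname{Im}P(z)|\ge c|\operatorname{Im}z|/(1+|z|^2)$ in the strip.

We have $P(s)=-1$. If $s<\frac12$, then $s\mathrm B(2s,1-s)\ge\frac12$ and $\sum_j\frac{a_j}{j+1-s}\le\frac43\sum_j\frac{a_j}{j+1}=\frac43\frac s{1-s}\le\frac83s$, so that
\[
P(1-s)\le-\tfrac12+\tfrac83s(1-2s)\le-\tfrac16.
\]
For every $s$ we can therefore choose $\max\{s,1-s\}<\gamma<\gamma'<1$ with $P(\gamma')<0$. Then $P$ has no zeros in $-1<\operatorname{Re}z\le\gamma'$.\smallskip

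\textit{Step 2: Conclusion.} Replacing $v$ by $\int v(t/r)\eta(r)\,dr/r$, with $\eta$ a smooth approximate identity at $r=1$, we may assume that $|(t\partial_t)^kv|\le C_k(t^{-1/p_0}+t^\gamma)$ for all $k$. Split $v=v_0+v_1$ by a smooth cut-off, with $v_0=0$ for $t>2$ and $v_1=0$ for $t<1$. The function $F=t^{1+s}\Lcal v_1=-t^{1+s}\Lcal v_0$ is smooth, and all $(t\partial_t)^kF$ are $O(t^{1+s})$ at $0$ and $O(t^{-1})$ at $\infty$. So its Mellin transform $\Mcal F(z)=\int_0^\infty F(t)t^{-z-1}dt$ is holomorphic in $-1<\operatorname{Re}z<1+s$ and decays rapidly in closed substrips.

Fix $a\in(-1,-1/p_0)$. Mellin inversion and Step 1 give $\Mcal F=\frac zsP\,\Mcal v_1$ on $\operatorname{Re}z=\gamma'$ and $\Mcal F=-\frac zsP\,\Mcal v_0$ on $\operatorname{Re}z=a$. Therefore,
\[
v(t)=\frac1{2\pi i}\Bigl(\int_{\operatorname{Re}z=\gamma'}-\int_{\operatorname{Re}z=a}\Bigr)\frac{s\,\Mcal F(z)}{zP(z)}\,t^z\,dz=\frac{s\,\Mcal F(0)}{P(0)}.\qedhere
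\]
\end{proof}

The exponent $\gamma$ is fixed from now on. Note that the lemma implies $\Lcal t^{1-s}\ne0$.

\subsection{General epigraphs}
For a Lipschitz epigraph $E$ we define
\[
q_E(x)=\int_{E^c}\bigl(Q(y)-Q(x-y)\bigr)\,dy,\qquad x\in\Rn.
\]
By scaling, $\int_{\Rn}|Q(z-y)-Q(x-y)|\,dy=C|x-z|^{1-s}$, so $q_E$ is H\"older continuous. In $E$ it is real analytic with $\nabla q_E=b_E$. For $E=\{x\cdot\nu>0\}$, it equals $c(x\cdot\nu)^{1-s}$ in $E$, with $c>0$.

\begin{lemma}[Flatness]\label{le:flat}
If $q_E$ is constant on $\partial E$, then $E$ is a half-space.
\end{lemma}

\begin{proof}
Fix $a\in\R^{n-1}$ and let $\vartheta=\phi(\cdot+a)-\phi$, which is bounded and Lipschitz. For $z=(x',\phi(x'))$ and $\tilde z=(x'+a,\phi(x'+a))$ we have
\[
0=q_E(\tilde z)-q_E(z)=\int_{\Rn}(\one_{E-\tilde z}-\one_{E-z})\,Q\,dy.
\]
The second equality is a change of variables if $Q$ is replaced by $(Q-\eps)_+$, and follows by dominated convergence as $\eps\to0$. Above a point $y'$, the boundaries of $E-z$ and $E-\tilde z$ have heights of modulus at most $L|y'|$, which differ by $\vartheta(x')-\vartheta(x'+y')$. Hence,
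\begin{equation}\label{eq:theta}
\int_{\R^{n-1}}\bigl(\vartheta(x')-\vartheta(x'+y')\bigr)\mu(x',y')\,dy'=0\qquad\text{with }\mu(x',y')\simeq|y'|^{-(n-1)-s}.
\end{equation}

We claim that every bounded Lipschitz solution $\theta\ge0$ of \eqref{eq:theta} satisfies $\fint_{B_R}\theta\le C\inf_{B_R}\theta$, with balls in $\R^{n-1}$. After adding a small constant, we may assume $\theta>0$. Let $\zeta\in C_c^\infty(B_{2R};[0,1])$ equal $1$ on $B_R$, with $|\nabla\zeta|\le C/R$. Let $t\le\inf_{B_R}\theta$ be the largest number with $t\zeta\le\theta$, and let $x'\in B_{2R}$ be a contact point. Then \eqref{eq:theta} gives
\[
cR^{-s}\fint_{B_R}(\theta-t)\le\int(\theta-t\zeta)(x'+y')\,\mu\,dy'=t\int\bigl(\zeta(x')-\zeta(x'+y')\bigr)\mu\,dy'\le CtR^{-s},
\]
which proves the claim. We apply it to $\vartheta-\inf\vartheta$ and $\sup\vartheta-\vartheta$, add the results and let $R\to\infty$. This shows that $\vartheta$ is constant. As $a$ was arbitrary, $\phi$ is affine.
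\end{proof}

\begin{theorem}[Liouville theorem]\label{th:liouville}
Let $E$ be a Lipschitz epigraph and $p_0>1$. If $u$ solves \eqref{eq:system} and $\int_{E\cap B_R}|u|^{p_0}dx\le CR^{n+\gamma p_0}$ for all $R\ge1$, then $u$ is constant.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:interior}, $u$ is real analytic in $E$. Let $q=q_E$ and $\tau(x')=q(x',\phi(x'))$. By \eqref{eq:bn}, $x\mapsto(x',q(x))$ is an analytic diffeomorphism from $E$ onto $\{(x',t):t>\tau(x')\}$. Let $\tilde u(x',t)$ denote $u$ in these coordinates. The curl equation says that $\nabla u$ is parallel to $\nabla q$, that is, $\nabla_{x'}\tilde u=0$. So $\tilde u(x',t)=\tilde u(y',t)$ when $t$ exceeds the maximum of $\tau$ on the segment $[x',y']$. By analyticity in $t$, the same holds for all $t>\max\{\tau(x'),\tau(y')\}$. Therefore,
\[
u=\Phi\circ q\quad\text{in $E$},\qquad\text{with $\Phi$ real analytic on $(\inf\tau,\infty)$.}
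\]

\textit{Case 1: $\tau$ is constant.} Then $E$ is a half-space by Lemma~\ref{le:flat}, and $u$ depends only on the distance to $\partial E$. Lemma~\ref{le:1d} shows that $u$ is constant.\smallskip

\textit{Case 2: $\tau$ is not constant.} Let $x_0'$ be a point of the open set $\{\tau>\inf\tau\}$ at which $\phi$ is differentiable, and put $x_0=(x_0',\phi(x_0'))$ and $t_0=\tau(x_0')$. As $r\to0$, the sets $E_r=(E-x_0)/r$ converge to a half-space $\Pi=\{y\cdot\nu>0\}$, and
\[
r^{s-1}\bigl(q(x_0+ry)-t_0\bigr)=q_{E_r}(y)\to c\,(y\cdot\nu)^{1-s}\qquad\text{for $y\in\Pi$.}
\]
The functions $u_r(y)=r^{s-1}(u(x_0+ry)-\Phi(t_0))$ solve \eqref{eq:system} in $E_r$. Since $\Phi$ is smooth near $t_0$, there is $r_0>0$ with $|u_r(y)|\le C|y|^{1-s}$ for $|y|\le r_0/r$. The region $|y|>r_0/r$ contributes $O(r^{2s})$ to the $L^1_{1+s}$-norm. Thus,
\[
\one_{E_r}u_r\to c\,\Phi'(t_0)(y\cdot\nu)_+^{1-s}\qquad\text{in $L^1_{1+s}$,}
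\]
and the limit solves \eqref{eq:system} in $\Pi$. As $\Lcal t^{1-s}\neq0$, we get $\Phi'(t_0)=0$. By Rademacher's theorem and continuity, $\Phi'\circ\tau=0$ on $\{\tau>\inf\tau\}$. So $\Phi'$ vanishes on the interval $(\inf\tau,\sup\tau)$, and hence everywhere.
\end{proof}

\section{Coercivity uniformly in $\d\in(0,\infty]$}\label{sec:coercivity}

We first prove estimates on an $L$-epigraph $E$, with constants depending only on $n,s,p,\omega$ and $L$. Then we turn to bounded domains.

\subsection{Infinite horizon}

\begin{proposition}[Extension from epigraphs]\label{prop:ext}
If $u\in L^p(E)$ and $g:=D^s_Eu\in L^p(E;\Rn)$, then $u$ has an extension $U\in H^{s,p}(\Rn)$ with $\norm{U}_p\le C\norm{u}_p$ and $\norm{D^sU}_p\le C\norm{g}_p$.
\end{proposition}

\begin{proof}
Let $\kappa=1/(2+2L)$ and $W_x=B_{\kappa h(x)}(x)$, so that $h\simeq h(x)$ on $W_x$. Fix $\eta\in C_c^\infty(B_\kappa)$ with integral one, and define on $E$
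\[
\bar u(x)=\int\eta(z)\,u(x+h(x)z)\,dz,\qquad e=|u-\bar u|+h|\nabla\bar u|.
\]
For every constant $c$ we have
\begin{equation}\label{eq:avg}
|\bar u(x)-c|+h(x)|\nabla\bar u(x)|\le C\fint_{W_x}|u-c|\,dy.
\end{equation}
In particular, $\norm{\bar u}_p+\norm{e}_p\le C\norm{u}_p$ by the maximal theorem. Fix $0<\alpha<p-1$ and $\max\{0,s-1/p\}<\beta<s$. We set $\ell(x,y)=h(x)+|x-y|$, which is comparable to $\ell(y,x)$, and
\[
N(x)^p=\int_Ee(y)^p\,\frac{h(x)^{\beta p}\,h(y)^\alpha}{\ell(x,y)^{n+\alpha+\beta p}}\,dy.
\]

\textit{Step 1: $N$ controls the growth of $u$.} We show that for each $x\in E$ there is $c_x\in\R$ such that
\begin{equation}\label{eq:growth}
R^{-n}\int_{E\cap B_R(x)}\bigl(|u-c_x|+|\bar u-c_x|\bigr)^p\Bigl(\frac hR\Bigr)^\alpha dy\le C\Bigl(\frac R{h(x)}\Bigr)^{\beta p}N(x)^p\qquad\text{for $R\ge h(x)$.}
\end{equation}
By translation and scaling, let $x=e_n$ and $\phi(0)=0$. On $Z_R=\{|y'|<R,\ 0<h(y)<R\}$ with $R\ge1$ we have $\ell(x,\cdot)\le CR$, and hence $\int_{Z_R}e^ph^\alpha\le CR^{n+\alpha+\beta p}N(x)^p$. Let $m_R$ be the mean of $\bar u$ over $Z_R\cap\{h>R/2\}$. Poincar\'e's inequality on this set and Hardy's inequality in the variable $h$ give
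\[
\int_{Z_R}|\bar u-m_R|^ph^\alpha\,dy\le C\int_{Z_R}|\nabla\bar u|^ph^{p+\alpha}\,dy\le CR^{n+\alpha+\beta p}N(x)^p.
\]
It follows that $|m_{2R}-m_R|\le CR^\beta N(x)$. Summing over dyadic radii proves \eqref{eq:growth} with $c_x=m_1$.

Fix $1<p_0<p/(1+\alpha)$. By H\"older's inequality, \eqref{eq:growth} implies
\begin{equation}\label{eq:growth2}
\Bigl(R^{-n}\int_{E\cap B_R(x)}\bigl(|u-c_x|+|\bar u-c_x|\bigr)^{p_0}dy\Bigr)^{1/p_0}\le C\Bigl(\frac R{h(x)}\Bigr)^\beta N(x)\qquad\text{for $R\ge h(x)$.}
\end{equation}

\textit{Step 2: A local estimate.} Let $S_R(x)=\{y:|y-x|<Rh(x),\ h(y)>h(x)/R\}$. We claim that for each $\eps>0$ there is $R$, independent of $E$, $u$ and $x$, such that
\begin{equation}\label{eq:localest}
\fint_{W_x}e^p\,dy\le\eps N(x)^p+R\,h(x)^{sp-n}\int_{S_R(x)}|g|^p\,dy.
\end{equation}
Otherwise, \eqref{eq:localest} fails for $R=j$ and some $E_j,u_j,x_j$, for every $j\in\mathbb N$. We normalize so that $x_j=e_n$, $\phi_j(0)=0$ and the left-hand side equals $1$. Then $N_j(e_n)^p\le1/\eps$. Along a subsequence, $\phi_j$ converges locally uniformly, which defines an $L$-epigraph $E$, and $g_j\to0$ in $L^p_\loc(E)$.

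Let $w_j=\one_{E_j}(u_j-c_j)$, with $c_j$ from Step 1. By \eqref{eq:growth2}, a subsequence converges weakly in $L^{p_0}_\loc(\Rn)$ to some $w=\one_Ew$, and the $L^{p_0}$-means of $w_j$ and $w$ over $B_R$ are at most $CR^\beta$ for $R\geq1$. Since $\beta<s$, we can pass to the limit in $D^sw_j=g_j+w_jb_{E_j}$ and find $D^s_Ew=0$. By Theorem~\ref{th:liouville}, $w$ is constant in $E$.

By \eqref{eq:growth}, $w_j$ and hence $D^sw_j$ are bounded in $L^p_\loc(E)$. As $w_j$ is also bounded in $L^1_s$, the Leibniz rule shows that $\chi w_j$ is bounded in $H^{s,p}(\Rn)$ for each $\chi\in C_c^\infty(E)$. So $w_j$ converges to a constant strongly in $L^p_\loc(E)$. By \eqref{eq:avg}, the left-hand side of \eqref{eq:localest} tends to $0$, a contradiction.\smallskip

\textit{Step 3: Summation.} For $\lambda>0$ let $X_\lambda=\int_E(h+\lambda)^{-sp}e^p\,dx$, which is finite. Since $\ell\ge h(x)$ and $\ell\ge ch(y)$, we have $(h(x)+\lambda)^{-sp}\le C(\ell/h(x))^{sp}(h(y)+\lambda)^{-sp}$. Moreover,
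\[
\int_E\Bigl(\frac{\ell(x,y)}{h(x)}\Bigr)^{(s-\beta)p}\frac{h(y)^\alpha}{\ell(x,y)^{n+\alpha}}\,dx\le C.
\]
Indeed, as $(s-\beta)p<1$, the region where $\ell\simeq2^kh(y)$ contributes at most $C2^{-k\alpha}$, for $k\ge0$. Thus, $\int_E(h+\lambda)^{-sp}N^p\,dx\le CX_\lambda$.

We multiply \eqref{eq:localest} by $(h(x)+\lambda)^{-sp}$ and integrate. By Fubini's theorem, $X_\lambda\le C\eps X_\lambda+C_\eps\norm{g}_p^p$. Choosing $\eps$ small and then letting $\lambda\to0$, we obtain
\begin{equation}\label{eq:hardy}
\norm{h^{-s}e}_p+\norm{G}_p\le C\norm{g}_p,\qquad\text{where }G:=h^{-s}N.
\end{equation}

\textit{Step 4: The extension.} Let $x^*=(x',2\phi(x')-x_n)$. This reflection is bi-Lipschitz and preserves measure. For $x\in E$, put $U(x)=u(x)$ and $U(x^*)=\bar u(x)$. Then $\norm{U}_p\le C\norm{u}_p$, and \eqref{eq:growth2} with $\beta<s$ gives
\begin{equation}\label{eq:tail}
\int_{\Rn}\frac{|U(y)-c_x|}{\ell(x,y)^{n+s}}\,dy\le CG(x)\qquad\text{for $x\in E$.}
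\end{equation}
By \eqref{eq:avg} and \eqref{eq:growth2}, $|\bar u-c_x|+h(x)|\nabla\bar u|\le CN(x)$ on $W_x$. Together with \eqref{eq:tail}, this yields $|D^sU(x^*)|\le CG(x)$. In $E$ we have
\[
D^sU(x)=g(x)+\int_{E^c}(u(x)-U(y))K(x-y)\,dy,
\]
and so $|D^sU|\le|g|+Ch^{-s}e+CG$ there. By \eqref{eq:hardy}, the restriction of $D^sU$ to $\Rn\setminus\partial E$ has $L^p$-norm at most $C\norm{g}_p$.

It remains to exclude a part concentrated on $\partial E$. Let $\eta_\eps=\eps^{-n}\eta(\cdot/\eps)$. On $\{|h|>\eps\}$, the $L^p$-norm of $D^s(\eta_\eps*U)=\eta_\eps*D^sU$ is at most $C\norm{g}_p$. If $|h(z)|\le\eps$, let $x=z+2\eps e_n$. From $|D^s\eta_\eps|\le C(\eps+|\cdot|)^{-n-s}$ and \eqref{eq:tail} we get
\[
|D^s(\eta_\eps*U)(z)|=|(D^s\eta_\eps)*(U-c_x)(z)|\le CG(z+2\eps e_n).
\]
Hence, $\norm{D^s(\eta_\eps*U)}_p\le C\norm{g}_p$ for all $\eps$, and the claim follows as $\eps\to0$.
\end{proof}

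\subsection{Small horizons}
The lower-order terms in \eqref{eq:pert} are of size $1/\d$, so Proposition~\ref{prop:ext} alone gives no uniform bound as $\d\to0$. We rescale to $\d=1$ and write $I=\{x\in E:d(x)>1\}$.

\begin{lemma}[Estimate at the scale of the horizon]\label{le:horizon}
For all $u\in H^{s,p}(E)$,
\[
\norm{u}_{L^p(E)}\le C\,\Rcal_p(u),\qquad\text{where }\Rcal_p(u):=\norm{D_{1,E}u}_{L^p(E)}+\norm{Q_1*(\one_Eu)}_{L^p(I)}.
\]
\end{lemma}

\begin{proof}
We write $w=\one_Eu$. Steps 1 and 2 also apply to $E=I=\Rn$, with $d=\infty$.\smallskip

\textit{Step 1: The case $p=2$.} Let first $u\in C_c^\infty(\Rn)$. Since $K_1$ is odd,
\[
\int_Eu(x)\int_{E\setminus B_\eps(x)}(u(x)-u(y))K_1(x-y)\,dy\,dx=-\int_Eu(x)^2\int_{E^c\setminus B_\eps(x)}K_1(x-y)\,dy\,dx.
\]
We let $\eps\to0$ by dominated convergence. Density, Lemma~\ref{le:bounded} and Fatou's lemma then give
\[
\int_Eu^2\,b_{1,E}\cdot e_n\,dx\le\norm{u}_2\norm{D_{1,E}u}_2\qquad\text{for all $u\in H^{s,2}(E)$.}
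\]
Suppose that $\norm{u}_2=1$ and that $\theta=\Rcal_2(u)$ is small. Since $Q_1>0$ in $B_1$, \eqref{eq:bn} shows that $b_{1,E}\cdot e_n\ge c_t>0$ on $\{0<d\le1-t\}$. Therefore,
\begin{equation}\label{eq:layer}
\norm{w}_{L^2(\{d\le1-t\})}\le C_t\,\theta^{1/2}\qquad\text{for $t\in(0,\tfrac12]$.}
\end{equation}
Let $U=\chi w$, where $\chi$ is smooth with $|\chi|+|\nabla\chi|\le C$, $\chi=0$ on $\{d\le\frac18\}$ and $\chi=1$ on $\{d\ge\frac12\}$. By \eqref{eq:def} and the Leibniz rule on $\Rn$, we have $\norm{D_1U}_2\le C$, and so $\norm{U}_{H^{s,2}(\Rn)}\le C$. Also $\norm{U-w}_2\le C\theta^{1/2}$. Hence, for small $\theta$, half of the mass of $|\widehat w|^2$ lies in a fixed ball.

The continuous function $\widehat Q_1$ is positive (cf.~\cite[Section~4.1]{BMS24}). Indeed, $\widehat Q_1(0)=1$ and
\[
2\pi|\xi|\widehat Q_1(\xi)=\int_{\mathbb S^{n-1}}|\sigma_1|\int_0^\infty\frac{\omega(r)}{r^{1+s}}\sin(2\pi|\xi||\sigma_1|r)\,dr\,d\sigma,
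\]
where $r^{-1-s}\omega(r)$ is non-increasing, and strictly decreasing near $0$. It follows that $\int w\,(Q_1*w)\,dx\ge c_0>0$.

On the other hand, $d(x+re_n)\ge d(x)+r/(1+L)$ for $x\in E$ and $r>0$. So the vertical sections of $\{1-t\le d\le1\}$ have length at most $(1+L)t$. The embedding $H^{s,2}(\R)\subset L^{2/(1-s)}(\R)$ and H\"older's inequality bound the $L^2$-norm of $w=U$ on this set by $Ct^{s/2}$. Splitting the integral into three regions, we find
\[
c_0\le\int w\,(Q_1*w)\,dx\le C_t\,\theta^{1/2}+Ct^{s/2}+\theta.
\]
Choosing $t$ small shows that $\theta$ is bounded below, as claimed.\smallskip

\textit{Step 2: Homogeneous solutions.} Let $\chi$ be a fixed cut-off function between $B_1(x)$ and $B_2(x)$. For every $r\in(1,\infty)$, Proposition~\ref{prop:ext}, \eqref{eq:pert} and \eqref{eq:leibniz} give
\begin{equation}\label{eq:locreg}
\norm{\chi u}_{H^{s,r}(E)}\le C\bigl(\norm{u}_{L^r(E\cap B_3(x))}+\norm{D_{1,E}u}_{L^r(E\cap B_3(x))}\bigr).
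\end{equation}
Suppose that $\int_E|u|^p(1+|y|)^{-n-1}dy<\infty$, that $D_{1,E}u=0$, and that $Q_1*w=0$ in $I$. We claim that $u=0$.

Finitely many applications of \eqref{eq:locreg} and the Sobolev embedding show that $\norm{w}_{L^2(B_1(x))}$ grows at most polynomially in $x$. For $\mu\in(0,1)$ let $\zeta(x)=\exp(-\mu\sqrt{1+|x|^2})$. Then $\zeta u\in L^2(E)$, and $|\zeta(x)-\zeta(y)|\le C\mu|x-y|\zeta(y)$ for $|x-y|\le1$. By \eqref{eq:leibniz} and the analogous formula for convolution with $Q_1$, we get $\Rcal_2(\zeta u)\le C\mu\norm{\zeta u}_2$. In particular, $\zeta u\in H^{s,2}(E)$ by Proposition~\ref{prop:ext}. Step 1 gives $\zeta u=0$ if $\mu$ is small.\smallskip

\textit{Step 3: General $p$.} We claim that for each $\eps>0$ there is $R$, independent of $E$, $u$ and $x\in\Rn$, with
\[
\int_{B_1(x)}|w|^p\,dy\le\eps\int_{\Rn}\frac{|w(y)|^p\,dy}{(1+|x-y|)^{n+1}}+R\int_{B_R(x)}\bigl(\one_E|D_{1,E}u|^p+\one_I|Q_1*w|^p\bigr)\,dy.
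\]
If not, we take counterexamples $E_j,u_j$ for $R=j$, normalized so that $x=0$ and the left-hand side equals $1$. As $E_j$ meets $B_1$, a subsequence of these sets converges locally to an $L$-epigraph or to $\Rn$. By \eqref{eq:locreg} and the compact embedding of $H^{s,p}(\Rn)$ into $L^p_\loc(\Rn)$, a subsequence of $\one_{E_j}u_j$ converges in $L^p_\loc(\Rn)$. The limit is non-zero and satisfies the assumptions of Step 2, a contradiction. Integrating the claim over $x\in\Rn$ and choosing $\eps$ small finishes the proof.
\end{proof}

\begin{proposition}[Decomposition]\label{prop:decomp}
For $\d\in(0,1]$ and $u\in H^{s,p}(E)$, there is $v\in W^{1,p}(\Rn)$ with $\norm{v}_p\le C\norm{u}_p$ and
\begin{equation}\label{eq:decomp}
\norm{\nabla v}_p+\d^{-1}\norm{u-v}_{L^p(E)}+\d^{s-1}\norm{D^s_E(u-v)}_p\le C\norm{D_{\d,E}u}_p.
\end{equation}
\end{proposition}

\begin{proof}
Dilations preserve the class of $L$-epigraphs, so we may assume $\d=1$. Let $g=D_{1,E}u$ and $\tilde v=Q_1*(\one_Eu)$. In $I$ we have $b_{1,E}=0$, and hence $\nabla\tilde v=g$. Since $E+(1+L)e_n\subset I$, we can set $v=\tilde v(\cdot+(1+L)e_n)$ in $E$ and extend it by reflection. Then $\norm{v}_p\le C\norm{u}_p$ and $\norm{\nabla v}_p\le C\norm{g}_p$. In $I$,
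\[
Q_1*\bigl(\one_E(u-v)\bigr)=(\tilde v-v)+(v-Q_1*v).
\]
The first term is an integral of $g$ along vertical segments in $I$, and the second has $L^p$-norm at most $\norm{\nabla v}_p$. With \eqref{eq:sobolev}, this gives $\Rcal_p(u-v)\le C\norm{g}_p$. Now apply Lemma~\ref{le:horizon} and then \eqref{eq:pert} to $u-v$.
\end{proof}

\subsection{Bounded domains}\label{sec:bounded}
Combining the previous results, we obtain
\begin{equation}\label{eq:garding}
\norm{u}_{H^{s,p}(\O)}\le C\bigl(\norm{u}_{L^p(\O)}+\norm{D_{\d,\O}u}_{L^p(\O)}\bigr)\qquad\text{for all $u\in L^p(\O)$ and $\d\in(0,\infty]$,}
\end{equation}
with $C$ independent of $\d$. Indeed, by Lemma~\ref{le:local} it suffices to prove this on an epigraph. Proposition~\ref{prop:ext} and \eqref{eq:pert} give it for each $\d$, and uniformly for $\d\ge1$. For $\d\le1$ we write $u=v+(u-v)$ as in Proposition~\ref{prop:decomp} and apply Proposition~\ref{prop:ext} to $u-v$.

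To remove the lower-order term, we determine the null space.

\begin{theorem}[Absence of zero-energy modes]\label{th:kernel}
Let $\d\in(0,\infty]$. If $u\in L^p(\O)$ and $D_{\d,\O}u=0$, then $u$ is constant.
\end{theorem}

\begin{proof}
\textit{Step 1: Boundary regularity.} Iterating \eqref{eq:garding} and the Sobolev embedding shows that $u$ is bounded. By \eqref{eq:pert},
\[
D^s_\O u=ua+f\qquad\text{with }a=-k_\d*\one_\O\text{ and }f=k_\d*(\one_\O u).
\]
Both $a$ and $f$ are bounded and Lipschitz, since $k_\d\in BV(\Rn)$. After rescaling, Lemma~\ref{le:interior} gives $u\in C^1(\O)$ and $|\nabla u|\le C/d$. So $S(\lambda)=\sup_\O d\,(d+\lambda)^{-\gamma}|\nabla u|$ is finite for $\lambda>0$. We claim that it stays bounded as $\lambda\to0$.

Suppose that $S_j=S(\lambda_j)\to\infty$. Pick $x_j$ at which the expression in the supremum is at least $S_j/2$. Then $r_j=d(x_j)\to0$. Put
\[
M_j=S_j(r_j+\lambda_j)^\gamma,\qquad\O_j=\frac{\O-x_j}{r_j},\qquad u_j(y)=\frac{u(x_j+r_jy)-u(x_j)}{M_j}.
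\]
With $d_j=\dist(\cdot,\O_j^c)$, we have $|\nabla u_j(0)|\ge\frac12$ and $|\nabla u_j|\le d_j^{-1}+d_j^{\gamma-1}$.

Any two points $y,z$ of $\O$ are joined by a curve of length $l\le C|y-z|$ on which $d\ge c\min\{t,l-t\}$, where $t$ is the arc length. This property is scale-invariant, and integration along such curves gives
\[
|u_j(y)|\le C\bigl((1+|y|)^\gamma+\log_+(1/d_j(y))\bigr).
\]
Hence, $\int_{\O_j\cap B_R}u_j^2\,dy\le CR^{n+2\gamma}$ for $R\ge1$. Moreover, $D^s_{\O_j}u_j=u_ja_j+f_j$, where
\[
a_j=r_j^s\,a(x_j+r_j\,\cdot\,),\qquad f_j=r_j^sM_j^{-1}\bigl(u(x_j)a+f\bigr)(x_j+r_j\,\cdot\,).
\]
Here $a_j\to0$ in $W^{1,\infty}$ and $\Lip(f_j)\le Cr_j^{1+s-\gamma}/S_j\to0$. Along a subsequence, $\O_j$ converges locally to a rotated Lipschitz epigraph $E\supset B_1$. Also, $\one_{\O_j}u_j$ converges weakly in $L^2_\loc(\Rn)$ and, by Lemma~\ref{le:interior}, in $C^1_\loc(E)$. Taking the divergence and the curl of the equation, we see that the limit solves \eqref{eq:system}. Its gradient at $0$ is non-zero, which contradicts Theorem~\ref{th:liouville}.

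We conclude that $|\nabla u|\le Cd^{\gamma-1}$. In particular, $u\in C^{0,\gamma}(\overline\O)\cap W^{1,1}(\O)$.\smallskip

\textit{Step 2: $u$ is locally constant on $\partial\O$.} The function $q=Q_\d*\one_\O$ is continuous, with $\nabla q=b_{\d,\O}$ in $\O$. By \eqref{eq:def}, $u\nabla q$ is curl-free, so $\nabla u$ is parallel to $\nabla q$. Near a given boundary point, $\O$ coincides with an epigraph $E$ after a rotation, and $b_{\d,\O}-c_\d\omega(0)b_E$ is bounded there. Hence, $\partial_nq\simeq h^{-s}$ close to that point, by \eqref{eq:bn}.

Let $\tau(x')=q(x',\phi(x'))$. As before, we can use $(x',t)=(x',q(x))$ as coordinates. They range over $\{x'\in B',\ \tau(x')\le t<T_0\}$ for a small ball $B'\subset\R^{n-1}$ and some $T_0>\sup_{B'}\tau$. In these coordinates, $u$ becomes a continuous function $\tilde u$ with $\nabla_{x'}\tilde u=0$ for $t>\tau(x')$. By Step 1,
\begin{equation}\label{eq:flatu}
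|\tilde u(x',t)-\tilde u(x',\tau(x'))|\le C(t-\tau(x'))^{\gamma/(1-s)},\qquad\text{where }\frac\gamma{1-s}>1.
\end{equation}

Let $x',y'\in B'$ and let $T$ be the maximum of $\tau$ on $[x',y']$. Given $t\in[\tau(x'),T]$, let $z'$ be the first point of the segment from $x'$ to $y'$ with $\tau(z')=t$. Then $\tau\le t$ on $[x',z']$, so $\tilde u(x',\cdot)=\tilde u(z',\cdot)$ on $[t,T_0)$. By \eqref{eq:flatu} at $z'$, the right derivative of $\tilde u(x',\cdot)$ at $t$ vanishes. So this continuous function is constant on $[\tau(x'),T]$. The same holds for $y'$, and therefore
\[
\tilde u(x',\tau(x'))=\tilde u(x',T)=\tilde u(y',T)=\tilde u(y',\tau(y')).
\]

\textit{Step 3: An energy identity.} Each of the finitely many components $O$ of $\Rn\setminus\overline\O$ has a connected boundary. This follows from the unicoherence of $\Rn$, since $\overline O$ and $O^c$ are connected. By Step 2, $u$ thus has a continuous extension $U\in W^{1,1}_\loc(\Rn)$ that is constant on each such component, and $\nabla U=\one_\O\nabla u$. For $y\in\O$ and $r>0$ let
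\[
m_y(r)=\frac12\int_{\mathbb S^{n-1}}\bigl(U(y+r\sigma)-u(y)\bigr)^2d\sigma,\qquad J(r)=c_\d\,\omega(r/\d)\,r^{-1-s}.
\]
Since $\gamma>s$ and $\nabla u\in L^1(\O)$, Fubini's theorem applies and gives
\begin{align*}
0=\int_\O\nabla u\cdot D_{\d,\O}u\,dx&=\int_\O\int_{\Rn}\bigl(U(x)-u(y)\bigr)\nabla U(x)\cdot K_\d(x-y)\,dx\,dy\\
&=\int_\O\int_0^\infty m_y'(r)J(r)\,dr\,dy=\int_\O\int_0^\infty m_y\,d(-J)\,dy.
\end{align*}
There are no boundary terms, because $m_y$ is bounded and $m_y(r)=O(r^2)$ as $r\to0$. The measure $d(-J)$ is non-negative by (K2), and it has a positive density near $0$. So $m_y$ vanishes near $0$ for a.e.\ $y$. This means that $\nabla u=0$ in $\O$.
\end{proof}

In the next proof and in Section~\ref{sec:gamma}, we use the following consequence of \eqref{eq:def}. If $\d_j\to\d$ in $[0,\infty]$ and $u_j\to u$ in $L^p(\O)$, then
\begin{equation}\label{eq:closed}
b_{\d_j,\O}\to b_{\d,\O}\ \text{ locally uniformly in $\O$}\qquad\text{and}\qquad D_{\d_j,\O}u_j\to D_{\d,\O}u\ \text{ in $\mathcal D'(\O)$.}
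\end{equation}
For $\d>0$ this follows from the continuity of $\d\mapsto k_\d$. For $\d=0$, note that $b_{\d_j,\O}=0$ on $\{d>\d_j\}$ and that $(Q_{\d_j})_j$ is an approximate identity.

\begin{theorem}[Poincar\'e inequality for every horizon]\label{th:main}
Let $\O\subset\Rn$ be a bounded Lipschitz domain, $s\in(0,1)$, $p\in(1,\infty)$, and let $\omega$ satisfy \textup{(K1)--(K3)}.
\begin{itemize}
\item[$(i)$] For each $\d\in(0,\infty]$, one has $\{u\in L^p(\O):D_{\d,\O}u\in L^p(\O;\Rn)\}=H^{s,p}(\O)$ with equivalent norms.
\item[$(ii)$] There is $C=C(n,s,p,\omega,\O)$ such that
\[
\norm{u-u_\O}_{H^{s,p}(\O)}\le C\norm{D_{\d,\O}u}_{L^p(\O)}\qquad\text{for all $u\in H^{s,p}(\O)$ and $\d\in(0,\infty]$.}
\]
\end{itemize}
\end{theorem}

\begin{proof}
Part $(i)$ follows from \eqref{eq:garding}, Lemmas~\ref{le:bounded} and~\ref{le:local}, and \eqref{eq:pert}. If $(ii)$ fails, then by \eqref{eq:garding} there are $\d_j$ and $u_j$ with zero mean such that $\norm{u_j}_p=1$ and $\norm{D_{\d_j,\O}u_j}_p\to0$. Again by \eqref{eq:garding}, $(u_j)_j$ is bounded in $H^{s,p}(\O)$. So $u_j\to u$ in $L^p(\O)$ and $\d_j\to\d\in[0,\infty]$ along a subsequence. By \eqref{eq:closed}, $D_{\d,\O}u=0$. Hence $u$ is constant, by Theorem~\ref{th:kernel} if $\d>0$ and trivially if $\d=0$. This contradicts $u_\O=0$ and $\norm{u}_p=1$.
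\end{proof}

For $p=2$ and small horizons, the exact fractional singularity is not needed.

\begin{proposition}[General kernels]\label{prop:general}
Let $\rho\ge0$ be radial with $\supp\rho=\overline{B_1}$ and integral $n$, and let $Q_\rho(x)=\int_{|x|}^\infty\rho(re_1)\,dr/r$. Assume that $\widehat Q_\rho>0$, and that $\widehat Q_\rho(\xi)\ge c|\xi|^{\sigma-1}$ for large $|\xi|$ and some $\sigma\in(0,1)$. Put $\rho_\d=\d^{-n}\rho(\cdot/\d)$. Then there are $C,\d_0>0$ such that
\[
\norm{u-u_\O}_{L^2(\O)}\le C\norm{D_{\rho_\d,\O}u}_{L^2(\O)}\qquad\text{for all $u\in W^{1,2}(\O)$ and $\d\le\d_0$.}
\]
Moreover, if $\d_j\to0$ and $u_j\in W^{1,2}(\O)$ are such that $\norm{u_j}_2+\norm{D_{\rho_{\d_j},\O}u_j}_2$ is bounded, then a subsequence converges in $L^2(\O)$ to a function in $W^{1,2}(\O)$.
\end{proposition}

The assumptions hold for all normalized kernels satisfying the hypotheses (H0)--(H4) of \cite{CKS25}, by the bounds on $\widehat Q_\rho$ recalled in Section~2.2 of that paper.

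\begin{proof}
Step 1 of Lemma~\ref{le:horizon} applies to $\rho$ and $u\in W^{1,2}(E)$ with two changes. The density argument uses \eqref{eq:sobolev}, and $U$ is bounded in $H^{\sigma,2}(\Rn)$ by Plancherel's theorem. The proof of Proposition~\ref{prop:decomp} then gives \eqref{eq:decomp} without its third term. Localizing as in Lemma~\ref{le:local}, we find for each $u\in W^{1,2}(\O)$ and $\d\le1$ a function $v$ with
\[
\norm{v}_{W^{1,2}(\O)}+\d^{-1}\norm{u-v}_{L^2(\O)}\le C\bigl(\norm{u}_2+\norm{D_{\rho_\d,\O}u}_2\bigr).
\]
Rellich's theorem yields the compactness statement. The inequality follows by contradiction as in Theorem~\ref{th:main}, with $\d_j\to0$.
\end{proof}

\section{$\Gamma$-convergence of the correspondence model}\label{sec:gamma}

For vector-valued functions, $D_{\d,\O}$ acts row by row. The shape tensor is
\[
A_\d(x)=\int_\O(x-y)\otimes K_\d(x-y)\,dy\quad\text{for $\d\in(0,\infty]$,}\qquad A_0=\mathrm{Id}.
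\]
Each $x\in\O$ is the vertex of a cone in $\O$ of fixed opening and height. Therefore, $c\,\mathrm{Id}\le A_\d\le C\,\mathrm{Id}$ uniformly in $x$ and $\d$. Moreover, $A_\d(x)=\mathrm{Id}$ if $\d\le\min\{1,d(x)\}$, and $\d\mapsto A_\d(x)$ is continuous on $[0,\infty]$.

Let $\Acal$ be a closed affine subspace of $H^{s,p}(\O;\R^m)$ that meets $W^{1,p}(\O;\R^m)$, and in which no two elements differ by a non-zero constant. Let $l\in H^{s,p}(\O;\R^m)^*$ describe the loads. We put $\Acal_\d=\Acal$ for $\d>0$ and $\Acal_0=\Acal\cap W^{1,p}(\O;\R^m)$. For $\d\in[0,\infty]$, define $\Fcal_\d:L^p(\O;\R^m)\to\R\cup\{\infty\}$ by
\[
\Fcal_\d(u)=\begin{cases}\displaystyle\int_\O f\bigl(x,D_{\d,\O}u\,A_\d^{-1}\bigr)\,dx-\langle l,u\rangle&\text{for $u\in\Acal_\d$,}\\ \infty&\text{else.}\end{cases}
\]

\begin{theorem}[Existence and $\Gamma$-convergence]\label{th:gamma}
Let $f:\O\times\R^{m\times n}\to\R$ be a Carath\'eodory integrand that is quasiconvex in its second argument and satisfies
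\[
c|F|^p-C\le f(x,F)\le C(1+|F|^p)\qquad\text{for a.e.\ $x\in\O$ and all $F\in\R^{m\times n}$,}
\]
with $c,C>0$. Then the family $(\Fcal_\d)_{\d\in[0,\infty]}$ is equi-coercive in $L^p(\O;\R^m)$, and
\[
\Gamma(L^p)\text{-}\lim_{j\to\infty}\Fcal_{\d_j}=\Fcal_\d\qquad\text{whenever $\d_j\to\d$ in $[0,\infty]$.}
\]
Each $\Fcal_\d$ has a minimizer. Any sequence of minimizers of $\Fcal_{\d_j}$ has a subsequence that converges to a minimizer of $\Fcal_\d$, strongly in $L^p$ and weakly in $H^{s,p}$.
\end{theorem}

\begin{proof}
\textit{Equi-coercivity:} The constants form a finite-dimensional space that meets the direction space of $\Acal$ only in $0$. Hence, $\norm{u}_{H^{s,p}(\O)}\le C(1+\norm{u-u_\O}_{H^{s,p}(\O)})$ on $\Acal$. Theorem~\ref{th:main}, or the classical Poincar\'e inequality if $\d=0$, then gives
\[
\Fcal_\d(u)\ge c\bigl(\norm{u}_{H^{s,p}(\O)}^p+\norm{D_{\d,\O}u}_p^p\bigr)-C
\]
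uniformly in $\d$. It remains to recall that $H^{s,p}(\O)$ embeds compactly into $L^p(\O)$.\smallskip

\textit{Liminf-inequality:} Let $u_j\to u$ in $L^p$ with $\sup_j\Fcal_{\d_j}(u_j)<\infty$. By the previous bound and \eqref{eq:closed}, $u_j\weakto u$ in $H^{s,p}$ and $D_{\d_j,\O}u_j\weakto D_{\d,\O}u$ in $L^p$. So $u\in\Acal_\d$, and the load terms converge. Fix a smooth open set $\O'\Subset\O$. There, $Y_j=u_j\otimes b_{\d_j,\O}$ converges strongly in $L^p$. The fields $G_j=D_{\d_j,\O}u_j+Y_j$ converge weakly in $L^p$ and are curl-free by \eqref{eq:def}.

We use \cite[Theorem~3.7]{FM99}. It states that $\int\tilde f(x,z_j,G_j)\,dx$ is lower semicontinuous when $z_j$ converges in measure and the curl-free fields $G_j$ converge weakly in $L^p$. Here $\tilde f$ is a Carath\'eodory integrand, quasiconvex in $G$, with $0\le\tilde f\le a(x,z)(1+|G|^p)$ and $a$ locally bounded. We take
\[
z_j=(Y_j,A_{\d_j}^{-1})\qquad\text{and}\qquad\tilde f(x,(Y,M),G)=f(x,(G-Y)M)+C.
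\]
This integrand is quasiconvex in $G$, by a linear change of variables if $M$ is invertible, and by continuity otherwise. Since $f+C\ge0$, we obtain
\[
\liminf_{j\to\infty}\int_\O\bigl(f(x,D_{\d_j,\O}u_j\,A_{\d_j}^{-1})+C\bigr)\,dx\ge\int_{\O'}\bigl(f(x,D_{\d,\O}u\,A_\d^{-1})+C\bigr)\,dx,
\]
and we let $\O'$ increase to $\O$.\smallskip

\textit{Recovery sequence:} For $u\in\Acal_\d$ we have $D_{\d_j,\O}u\to D_{\d,\O}u$ in $L^p(\O)$. If $\d>0$, this follows from \eqref{eq:pert}. If $\d=0$, it holds for $u\in C^\infty(\overline\O;\R^m)$ by bounded convergence, and in general by density and \eqref{eq:sobolev}, as in \cite{MS15}. The growth bound on $f$ then gives $\Fcal_{\d_j}(u)\to\Fcal_\d(u)$.\smallskip

Taking $\d_j=\d$ shows that $\Fcal_\d$ is lower semicontinuous, so it has a minimizer. The convergence of minimizers follows from $\Gamma$-convergence and the coercivity bound.
\end{proof}

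\begin{remark}
a) The choice $\Acal=\{u:u_\O=0\}$ describes a body with a free boundary. If $sp>1$, the trace operator is bounded from $H^{s,p}(\O)$ to $L^p(\partial\O)$. One may then take $\Acal=\{u:u=u_0\text{ on }\Gamma\}$ for $u_0\in W^{1,p}(\O;\R^m)$ and any $\Gamma\subset\partial\O$ of positive surface measure, and $l$ may include surface tractions. The nonlocal and the local problem then have the same boundary data.\smallskip

b) Theorems~\ref{th:main} and~\ref{th:gamma} use that the kernel is a fractional one up to the integrable error $k_\d$. For the other kernels of \cite{CKS25}, we have proven only Proposition~\ref{prop:general}. Korn inequalities for $D_{\d,\O}$ and densities with a determinant constraint are not covered here.
\end{remark}

\end{document}
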